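# The largest multipartite entanglement that a hybrid optomechanical system can sustain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Emale *et al.* found numerically that a coupling phase enhances photon–atom–phonon entanglement in a double-cavity system containing an atomic ensemble. We determine how far any such tuning can go. Take $M\ge3$ target modes in a linear network with local thermal damping. Let $K$ be the sum of all damping rates, and $K_{\mathcal T}$ the sum over the targets. If the target baths have a common occupation $n$, the logarithmic negativity sustainable across all bipartitions at once has the supremum $\max\{0,\ln[2K/((2n+1)K_{\mathcal T})]\}$. The supremum runs over all quadratic Hamiltonians, static or modulated, and does not depend on the temperatures of the other modes. For unequal target occupations we determine the argument of the logarithm to within $1/2$. With the rates and occupation of Emale *et al.*, the optimal minimum residual contangle lies between 1.448 and 1.449. In the resolved-sideband limit their own architecture reaches 1.448 with modulated couplings, and 0.838 with constant couplings and an explicit phase that is not a multiple of $\pi$.

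## I. Introduction

Driven optomechanical systems can keep light, atoms and mechanical motion entangled in spite of dissipation. Many schemes now aim at entanglement shared by three or more modes [1–6]. They increase it through coupling phases, parametric drives or auxiliary modes, and they usually quantify it by the minimum residual contangle.

Emale *et al.* [1] studied two cavities, an atomic ensemble and a mechanical oscillator. In numerical scans around one operating point, they found that entanglement peaks when the phase $\phi$ of the cavity–atom coupling is a multiple of $\pi$, and that it survives substantial thermal noise. Such scans leave open how much entanglement is possible, and at what temperature it must disappear. Limits that do not depend on the Hamiltonian have been studied for two damped modes [7–9], and sum rules are known for squeezing [10]. To our knowledge, no sharp limit is known for Gaussian multipartite entanglement.

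This paper makes three contributions. (1) It gives the optimum over all quadratic Hamiltonians for any number of parties, exactly at a common target temperature and within explicit bounds otherwise. (2) It gives the resulting thermal threshold for genuine multipartite entanglement. (3) It shows how the system of Ref. [1] approaches the optimum, and gives an explicit design with constant couplings. All results are analytic, and all quoted numbers are evaluations of closed formulas.

Section II presents the model and the entanglement measures. Section III contains the results, their proofs and a comparison with earlier work. Section IV concludes.

## II. Model and dynamics

### A. Hamiltonian of the system

After linearization, the system of Ref. [1] has the Hamiltonian ($\hbar=1$)

$$
\begin{aligned}
H={}&\Delta_1c_1^\dagger c_1+\Delta_2c_2^\dagger c_2+\Delta_{at}a^\dagger a+\omega_mb^\dagger b+J(e^{i\phi}c_1^\dagger a+\text{h.c.})\\
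&+\big[G_1(c_1+c_1^\dagger)+G_2(c_2+c_2^\dagger)+J_{ab}(a+a^\dagger)\big](b+b^\dagger).
\end{aligned}\tag{1}
$$

The cavity modes $c_1,c_2$, the atomic mode $a$ and the mechanical mode $b$ have amplitude damping rates $\kappa_1,\kappa_2,f,\gamma$. The mechanical bath has occupation $n_{\rm th}$, and the other baths are in vacuum. The modes to be entangled are $c_2$, $a$ and $b$. Our benchmark is the parameter set of Ref. [1],

$$
(\kappa_1,\kappa_2,f,\gamma)=2\pi\times(2,\,2,\,1,\,10^{-4})\ \text{MHz},\qquad n_{\rm th}=8.19, \tag{2}
$$

where the occupation corresponds to 24 MHz at 10 mK.

More generally, we consider $N$ modes $o_j=(x_j+ip_j)/\sqrt2$ in a Gaussian state with zero mean. Their Hamiltonian is any quadratic form, possibly with piecewise continuous time dependence. A set $\mathcal T$ of $M\ge3$ modes is the target, and the remaining modes are auxiliary.

### B. Quantum Langevin equations

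Each mode has its own Markovian bath, with rate $\kappa_j>0$ and occupation $n_j$:

$$
\dot o_j=-i[o_j,H]-\kappa_jo_j+\sqrt{2\kappa_j}\,o_j^{\rm in}.
$$

Put $m_j=2n_j+1$ and $r=(x_1,p_1,\dots,x_N,p_N)$. We use the covariance matrix $V_{\alpha\beta}=\langle\{r_\alpha,r_\beta\}\rangle$, which is the identity in vacuum and is twice the matrix used in Ref. [1]. It obeys

$$
\dot V=AV+VA^T+2\mathcal D,\qquad A=A_H-\mathcal K .
$$

Here $A_H$ generates the Hamiltonian flow, $\mathcal K=\bigoplus_j\kappa_j\mathbb 1_2$ and $\mathcal D=\bigoplus_j\kappa_jm_j\mathbb 1_2$. A constant $A$ is *stable* if all its eigenvalues have negative real part. The steady state is then $V=2\int_0^\infty e^{tA}\mathcal De^{tA^T}dt$.

By Williamson's theorem, at each time there are canonical modes

$$
\beta_k=\sum_j(u_{kj}o_j+v_{kj}o_j^\dagger),\qquad 
\langle\{\beta_k,\beta_l^\dagger\}\rangle=\nu_k\delta_{kl},\quad \langle\beta_k\beta_l\rangle=0,\quad \nu_k\ge1 .
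$$

Write $P_{kj}=|u_{kj}|^2$ and $Q_{kj}=|v_{kj}|^2$. The net damping and the noise of $\beta_k$ are

$$
\Gamma_k=\sum_j\kappa_j(P_{kj}-Q_{kj}),\qquad \mathcal N_k=\sum_j\kappa_jm_j(P_{kj}+Q_{kj}).
$$

The inverse transformation $o_j=\sum_k(u_{kj}^*\beta_k-v_{kj}\beta_k^\dagger)$ gives $\sum_k(P_{kj}-Q_{kj})=1$. Hence

$$
\sum_k\Gamma_k=K:=\sum_{j=1}^N\kappa_j. \tag{3}
$$

Now freeze $u$ and $v$ and differentiate $\langle\{\beta_k,\beta_k^\dagger\}\rangle$. Since $V$ is diagonal in this basis, the drift contributes only through the coefficient of $\beta_k$ in $\dot\beta_k$. The Hamiltonian part of that coefficient is imaginary, and the damping part is $-\Gamma_k$. Adding the noise,

$$
\frac{d}{dt}\langle\{\beta_k,\beta_k^\dagger\}\rangle=2(\mathcal N_k-\Gamma_k\nu_k). \tag{4}
$$

In a steady state this gives $\mathcal N_k=\Gamma_k\nu_k$, which is a form of the stabilizability conditions of Refs. [7,9].

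### C. Quantification of multipartite entanglement

For a bipartition $I|I'$, the logarithmic negativity is $E_{I|I'}=\sum_k\ln^+(1/\tilde\nu_k)$ [11]. Here $\ln^+=\max(0,\ln)$, and the $\tilde\nu_k$ are the symplectic eigenvalues after partial transposition.

Partial transposition amounts to reversing the commutators on $I'$. Therefore $1/\tilde\nu_{\min}$ is the maximum of a Rayleigh quotient, and

$$
e^{E_{I|I'}}\ \ge\ \frac{\big|[L_I,L_I^\dagger]-[L_{I'},L_{I'}^\dagger]\big|}{\langle\{L,L^\dagger\}\rangle} \tag{5}
$$

for every nonzero complex linear combination $L=L_I+L_{I'}$ of the quadratures of the two sides. If $I$ is a single mode, at most one $\tilde\nu_k$ is below 1 [12]. In that case some $L$ gives equality whenever $E_{I|I'}>0$.

We measure multipartite entanglement by the weakest bipartition of the targets,

$$
E_{\mathcal T}=\min_{I|I'}E_{I|I'} .
$$

For three targets we also use the minimum residual contangle [13], in the form adopted in Ref. [1]:

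$$
\mathcal R=\min_i\big(E_{i|jk}^2-E_{i|j}^2-E_{i|k}^2\big).
$$

Thus $\mathcal R\le E_{\mathcal T}^2$, with equality when all pairs are separable.

A state is *genuinely multipartite entangled* if it is not a mixture of states that are each separable across some bipartition. For Gaussian states this is equivalent to $E_{\mathcal T}>0$ in the two directions we need:

- If $E_{\mathcal T}>0$, the state is entangled across every bipartition. Yang *et al.* proved that every finite-mode Gaussian state with this property is genuinely multipartite entangled (Ref. [14], Corollary 1).
- If a single target has zero negativity with the other targets, it is separable from them [15].

## III. Results and discussion

### A. Stability at strong coupling

Both of our static constructions use a standard averaging argument.

**Lemma 1.** Let $A_\lambda=\lambda A_0+A_1$, where $A_0$ is diagonalizable with imaginary spectrum. Let $\bar A$ and $\bar{\mathcal D}$ be the time averages of $e^{-tA_0}A_1e^{tA_0}$ and $e^{tA_0}\mathcal De^{tA_0^T}$. If $\bar A$ is stable, then $A_\lambda$ is stable for large $\lambda$, and its steady covariance tends to that of $(\bar A,\bar{\mathcal D})$.

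*Proof.* The generator of $e^{-t\lambda A_0}e^{tA_\lambda}$ is $\bar A$ plus finitely many terms oscillating at frequencies proportional to $\lambda$. Integration by parts and Gronwall's inequality give $e^{tA_\lambda}=e^{t\lambda A_0}e^{t\bar A}+O(1/\lambda)$ on bounded time intervals.

Since $e^{tA_0}$ is bounded, there is a $\tau$ with $\|e^{\tau A_\lambda}\|\le1/2$ for all large $\lambda$. So $e^{tA_\lambda}$ decays exponentially, uniformly in $\lambda$, and we may insert the approximation into the integral for $V$. The matrix $\bar A$ commutes with $A_0$, and the Riemann–Lebesgue lemma replaces $\mathcal D$ by $\bar{\mathcal D}$. ∎

It follows that the shape of any pure Gaussian state can be stabilized, at the cost of one overall noise factor.

**Lemma 2.** Let $V_0$ be a pure Gaussian covariance matrix of the $N$ modes, and put
$$\nu=\operatorname{tr}(\mathcal DV_0)/2K .$$
Then $\nu V_0$ is a limit of steady covariances of stable networks with constant, positive definite Hamiltonians.

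*Proof.* Choose modes $\beta_k$ that annihilate the pure state. The numbers $\mathcal N_k$ and $\Gamma_k$ are the diagonal entries of the Hermitian matrices

$$
\mathcal N_{kl}=\sum_j\kappa_jm_j(u_{kj}u_{lj}^*+v_{kj}v_{lj}^*),\qquad
\Gamma_{kl}=\sum_j\kappa_j(u_{kj}u_{lj}^*-v_{kj}v_{lj}^*).
$$

Their traces are $\frac12\operatorname{tr}(\mathcal DV_0)$ and $K$, so $\mathcal N-\nu\Gamma$ is traceless.

A unitary mixing of the $\beta_k$ preserves the pure state and conjugates both matrices. Diagonalize $\mathcal N-\nu\Gamma$ and then apply the discrete Fourier matrix. Every diagonal entry becomes the mean eigenvalue, which is zero. In this basis $\Gamma_k=\mathcal N_k/\nu>0$ for all $k$.

Take $H=\lambda\sum_{k=1}^Nk\,\beta_k^\dagger\beta_k$. The $2N$ frequencies $\pm k$ are distinct, so averaging leaves independent modes with damping $\Gamma_k$ and phase-insensitive noise $\mathcal N_k$. Each relaxes to $\nu_k=\mathcal N_k/\Gamma_k=\nu$, and Lemma 1 applies. ∎

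### B. Optimal tripartite and multipartite entanglement

Let $n_*=\min_{j\in\mathcal T}n_j$, and define

$$
D=\sum_{j\in\mathcal T}\kappa_j(2n_j+1),\qquad 
X=\sum_{j\in\mathcal T}\kappa_j\frac{n_j-n_*}{n_*+1},\qquad
\Lambda=\frac{2K}{D},\qquad \Lambda_+=\frac{2K+X}{D}.
$$

Then $0\le\Lambda_+-\Lambda<1/(2n_*+2)$, and $\Lambda_+=\Lambda$ when the target occupations are equal.

Let $E^*$ be the supremum of $\liminf_{t\to\infty}E_{\mathcal T}(t)$ over all quadratic Hamiltonians $H(t)$ for which $V(t)$ stays bounded. This covers all stable steady states and all stable periodic regimes. Define $\mathcal R^*$ in the same way for $M=3$.

**Theorem 1.** For all rates and occupations,

$$
\ln^+\Lambda\le E^*\le\ln^+\Lambda_+,\qquad (\ln^+\Lambda)^2\le\mathcal R^*\le(\ln^+\Lambda_+)^2 . \tag{6}
$$

The upper bounds hold even if only the bipartitions that isolate one target are counted. The lower bounds are approached by steady states of constant Hamiltonians in which every proper subset of the targets is fully separable.

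*Proof of the upper bounds.* Suppose that at some time every target has negativity at least $\ln\sigma$ with the other targets, where $\sigma>1$. Put $s=1/\sigma$.

*Step 1: a condition on each target.* We claim that for every $j\in\mathcal T$,

$$
F_j:=\sum_k\Big(\frac{P_{kj}}{\nu_k+s}+\frac{Q_{kj}}{\nu_k-s}\Big)\ge\frac\sigma2 . \tag{7}
$$

Take $L$ giving equality in (5) for $I=\{j\}$. Replacing $L$ by $L^\dagger$ if necessary, we have $\langle\{L,L^\dagger\}\rangle\le s\,(2[L_j,L_j^\dagger]-[L,L^\dagger])$. If $\ell$ is the coefficient of $o_j$ in $L$, then $[L_j,L_j^\dagger]\le|\ell|^2$, so

$$
W:=\langle\{L,L^\dagger\}\rangle+s[L,L^\dagger]\le2s|\ell|^2 .
$$

Expanding $L=\sum_k(y_k\beta_k+z_k\beta_k^\dagger)$ gives

$$
W=\sum_k\big[(\nu_k+s)|y_k|^2+(\nu_k-s)|z_k|^2\big]>0,\qquad \ell=\sum_k(y_ku_{kj}+z_kv_{kj}^*).
$$

The Cauchy–Schwarz inequality yields $|\ell|^2\le F_jW$, which proves (7).

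*Step 2: a weight for the normal modes.* Put $\mu=2n_*+1$. For $\nu\ge1$ define

$$
g(\nu)=\frac{\mu s}{(\nu+\mu)(\nu-s)},\qquad h(\nu)=\frac{1+g(\nu)}{\nu}.
$$

These functions satisfy

$$
\mu h+g=\frac{\mu}{\nu-s},\qquad 
\mu h-g\ge\frac{\mu}{\nu+s},\qquad 
h\ge g,\qquad 
h\ge\frac{1-s/(1+\mu)}{\nu-s}. \tag{8}
$$

The first relation follows by substitution. The second follows from the first because $\mu\ge s$ gives $2g\le2\mu s/(\nu^2-s^2)$. The third is equivalent to $(\nu-1)g\le1$, which holds because $\nu-1\le\nu-s$ and $\mu s\le\nu+\mu$. The fourth follows from the identity $(\nu-s)h=1-s/(\nu+\mu)$.

*Step 3: the weighted balance.* Write $h_k=h(\nu_k)$ and $g_k=g(\nu_k)$. Since $\nu_kh_k=1+g_k$, Eq. (3) gives

$$
\sum_kh_k(\mathcal N_k-\Gamma_k\nu_k)=-K+\sum_{j,k}\kappa_j\big[P_{kj}(m_jh_k-g_k)+Q_{kj}(m_jh_k+g_k)\big].
$$

An auxiliary mode contributes a nonnegative amount, because $m_j\ge1$ and $h\ge g\ge0$. For a target, split $m_j=\mu+(m_j-\mu)$ and use (8) to get

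$$
m_jh\mp g\ \ge\ \frac{1}{\nu\pm s}\Big(m_j-s\,\frac{m_j-\mu}{1+\mu}\Big).
$$

The bracket is positive, and its sum over the targets with weights $\kappa_j$ is $D-sX$. With (7) we obtain

$$
2\sum_kh_k(\mathcal N_k-\Gamma_k\nu_k)\ \ge\ \sigma D-X-2K=D(\sigma-\Lambda_+). \tag{9}
$$

In a steady state the left side vanishes by (4), so $\sigma\le\Lambda_+$.

*Step 4: time dependence.* Let $\Phi'=h$ and $\mathcal S(t)=\sum_k\Phi(\nu_k(t))$. By first-order perturbation theory and (4), the left side of (9) is $\dot{\mathcal S}$. This also holds at degeneracies, where only the trace of the perturbation over each degenerate eigenspace enters.

If the hypothesis held for some $\sigma>\max(1,\Lambda_+)$ at all late times, $\mathcal S$ would grow without bound. That is impossible for bounded $V$. This proves the bound on $E^*$, and $\mathcal R\le E_{\mathcal T}^2$ gives the bound on $\mathcal R^*$.

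*Proof of the lower bounds.* We apply Lemma 2 to a continuous-variable GHZ state [16] of the targets, with the auxiliary modes in vacuum. Let $\Pi$ project onto $(1,\dots,1)\in\mathbb R^M$. For $\zeta\ge1$, let the target part of $V_0$ have no $x$–$p$ correlations and the mutually inverse blocks

$$
V_x=\zeta(1-\Pi)+\frac{\Pi}{(M-1)\zeta},\qquad V_p=\frac{1-\Pi}{\zeta}+(M-1)\zeta\,\Pi .
$$

All diagonal entries of both blocks equal $(M-1)\zeta/M+O(1/\zeta)$. Thus $\nu=D(M-1)\zeta/(MK)+O(1)$, and

$$
\Lambda_\zeta:=\frac{2(M-1)\zeta}{M\nu}\longrightarrow\Lambda\qquad(\zeta\to\infty). \tag{10}
$$

Consider a bipartition with $|I|=l$. Let $w$ be the unit vector along $(1-\Pi)\mathbf 1_I$, where $\mathbf 1_I$ is the indicator vector of $I$, and take

$$
L=\frac1{\sqrt2}\Big(\frac{\alpha}{\sqrt M}\sum_{j\in\mathcal T}x_j+\frac i\alpha\sum_{j\in\mathcal T}w_jp_j\Big),\qquad \alpha=(M-1)^{1/4}.
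$$

In the state $\nu V_0$,

$$
\langle\{L,L^\dagger\}\rangle=\frac{\nu}{\zeta\sqrt{M-1}},\qquad [L_I,L_I^\dagger]=-[L_{I'},L_{I'}^\dagger]=\frac{\sqrt{l(M-l)}}{M}.
$$

Since $l(M-l)\ge M-1$, Eq. (5) gives $E_{I|I'}\ge\ln\Lambda_\zeta$ for every bipartition.

On a proper subset of the targets, the $x$ block of $\nu V_0$ is at least $\nu\zeta/M$ times the identity, and the $p$ block is at least $\nu/\zeta$ times the identity. Once $\nu^2>M$, the reduced covariance strictly exceeds that of a product of pure squeezed states. The reduced state is then a mixture of displaced product states, and the same is true for all nearby covariances.

Lemma 2 and the continuity of the negativity finish the proof. For $M=3$ the pairs are separable, so $\mathcal R=E_{\mathcal T}^2$. ∎

For the benchmark (2), $\Lambda=3.3315$ and $\Lambda_+=3.3317$. Therefore

$$
1.448<\mathcal R^*<1.449 . \tag{11}
$$

No choice of phase, detunings, couplings or modulation sustains more. In a network with vacuum baths and no auxiliary mode, the theorem gives $E^*=\ln2$ for every $M\ge 3$ and all damping rates.

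### C. Generation of the optimal entanglement in the hybrid system

Theorem 1 allows couplings between all pairs of modes, whereas (1) contains only four couplings. Modulated driving [17] removes this restriction, through the commutator construction of Lloyd and Braunstein [18].

**Theorem 2.** Fix the rates, $n_{\rm th}$ and $\varepsilon>0$. Set $J=0$ and $\Delta_1=\Delta_2=\Delta_{at}=2\omega_m$ in (1). For all sufficiently large $\omega_m$ there are bounded real functions $G_1(t)$, $G_2(t)$, $J_{ab}(t)$ such that, from any initial covariance, $V(t)$ stays bounded and $\mathcal R(t)\ge(\ln^+\Lambda)^2-\varepsilon$ at all late times.

*Proof.* By Theorem 1, choose a constant Hamiltonian $H_*$ with stable drift $A_*$ whose steady covariance $V_*$ has $\mathcal R\ge(\ln^+\Lambda)^2-\varepsilon/2$.

Let $\mathcal B$ be the real span of the products of a quadrature of $b$ with a quadrature of another mode. If $\xi$ is a Hermitian linear form in the other modes, then $\xi^2=-i[\xi x_b,\xi p_b]$. If $\xi$ is a quadrature of $b$, then $\xi^2=-i[\xi x_a,\xi p_a]$. Squares span the quadratic forms, so $H_*$ is an element of $\mathcal B$ plus finitely many terms $-i[B,B']$ with $B,B'\in\mathcal B$.

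Build a piecewise constant $B(t)\in\mathcal B$ of period $\delta$. Use one pulse of area $\delta$ for the first term, and four pulses $\pm B,\pm B'$ of area $\sqrt\delta$ for each commutator. The Hamiltonian propagator over a period is $e^{\delta A_{H_*}}+O(\delta^{3/2})$, and within a period it is $1+O(\sqrt\delta)$. On all time windows of length at most a fixed $\tau$, it therefore differs from the propagator of $H_*$ by $O(\sqrt\delta)$.

Write $c_3=a$, $G_3=J_{ab}$ and $B(t)=\sum_{j=1}^3[y_j(t)c_jb^\dagger+z_j(t)c_jb+\text{h.c.}]$. Choose

$$
G_j(t)=2\operatorname{Re}\big[y_j(t)e^{i\omega_mt}+z_j(t)e^{3i\omega_mt}\big].
$$

In the frame rotating with the free modes, (1) equals $B(t)$ plus terms oscillating at nonzero multiples of $\omega_m$. At fixed $\delta$, integration by parts shows that these terms change the propagator by $O(1/\omega_m)$, uniformly over the windows. The change of frame leaves $\mathcal K$, $\mathcal D$ and all negativities unchanged.

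The damped propagator $U$ is related to the Hamiltonian propagator $U_0$ by

$$
U(t,t')=U_0(t,t')-\int_{t'}^tU_0(t,t'')\,\mathcal K\,U(t'',t')\,dt'' .
$$

By Gronwall's inequality, taking $\delta$ small and then $\omega_m$ large makes $U(t,t')$ uniformly close to $e^{(t-t')A_*}$ on the windows. For large $\tau$ this gives $\|U(t+\tau,t)\|\le1/2$, and hence uniform exponential decay. Consequently

$$
V(t)=U(t,0)V(0)U(t,0)^T+2\int_0^tU(t,t')\,\mathcal D\,U(t,t')^Tdt'
$$

eventually stays as close to $V_*$ as we wish. The claim follows from the continuity of $\mathcal R$. ∎

The bounds (11) therefore also hold for the optimum of the architecture (1) itself, when modulation and arbitrarily good sideband resolution are allowed.

### D. Temperature robustness

Theorem 1 and the two facts at the end of Sec. II C give an exact threshold.

**Corollary.** Suppose that the $M\ge3$ targets have a common bath occupation $n$, and let $K_{\mathcal T}=\sum_{j\in\mathcal T}\kappa_j$. Some stable quadratic Hamiltonian gives them a genuinely $M$-partite entangled steady state if and only if

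$$
(2n+1)K_{\mathcal T}<2K .
$$

Without auxiliary modes the condition is $n<1/2$, for any number of parties. For $M$ resonators of damping $\gamma$ and one cavity of damping $\kappa$, it is $(2n-1)M\gamma<2\kappa$.

The temperatures of the auxiliary modes do not appear. Their noise enters $\nu$ in (10) only at order one, while the target noise enters at order $\zeta$. A hot auxiliary mode thus requires larger $\zeta$, but permits the same limiting entanglement as a cold one.

In the system (1) the target occupations differ, so Theorem 1 brackets the threshold. At the rates (2), genuine tripartite entanglement can be sustained for $n_{\rm th}\le3.5\times10^4$. No steady state has it for $n_{\rm th}\ge7.001\times10^4$, which is about 81 K at 24 MHz.

### E. Phase tuning with constant couplings

We now keep every parameter of (1) constant, as in Ref. [1]. Assume

$$
\gamma<f<\kappa_2,\qquad \kappa_2-f-\gamma\notin\{0,\kappa_1\}, \tag{12}
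$$

which holds for (2). Define $C,S>0$ and $\Lambda_0$ by

$$
C^2=\frac{f-\gamma}{\kappa_2-\gamma},\qquad S^2=1-C^2,\qquad 
\Lambda_0=\frac{K\min(C^2,S^2)}{f+S^2\gamma n_{\rm th}} .
$$

**Theorem 3.** Fix rates satisfying (12), $n_{\rm th}$ and $\varepsilon>0$. For all sufficiently large $\omega_m$ there are constant parameters for which (1) is stable and its steady state has $\mathcal R\ge(\ln^+\Lambda_0)^2-\varepsilon$.

For the benchmark, $\Lambda_0=2.4989$, so $\mathcal R>0.838$ is reached. Moreover, $\Lambda_0>1$ up to $n_{\rm th}=2.99\times10^4$.

*Proof.* The idea is to give almost all the damping $K$ to one collective variable whose two quadratures commute. Such a variable forms a quantum-mechanics-free subsystem in the sense of Ref. [19].

*Step 1: the collective variable.* Define

$$
L=a+Cc_2^\dagger+Sb^\dagger,\qquad Y=Sc_2^\dagger-Cb^\dagger,\qquad Z=Sa+b^\dagger=SL-CY .
$$

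The operator $L$ commutes with $L^\dagger$, $Y$, $Y^\dagger$, $Z$ and $Z^\dagger$. For small $\eta\ge0$ put

$$
\kappa_L=K-3\eta,\qquad g_a=(\kappa_L-f)/S,\qquad g_2=C(\kappa_L-\kappa_2)/S .
$$

With real parameters $\delta_1,\delta_2,\delta_a,G_1$ to be fixed below, consider

$$
\begin{aligned}
H_R={}&ig_a(ab-a^\dagger b^\dagger)+ig_2(c_2^\dagger b-b^\dagger c_2)\\
&+\delta_1c_1^\dagger c_1+\delta_2Y^\dagger Y+\delta_aZ^\dagger Z+G_1(c_1^\dagger Z+Z^\dagger c_1).
\end{aligned}
$$

The second line commutes with $L$. The first line and the damping give, apart from noise,

$$
\dot L=-(f+Sg_a)a-(C\kappa_2+Sg_2)c_2^\dagger-(g_a-Cg_2+S\gamma)b^\dagger=-\kappa_LL ,
$$

where we used $f=C^2\kappa_2+S^2\gamma$. Including the noise, any steady state has

$$
\langle\{L,L^\dagger\}\rangle=2(f+S^2\gamma n_{\rm th})/\kappa_L .
$$

For the bipartitions isolating $a$, $c_2$ and $b$, the numerator in (5) is $2$, $2C^2$ and $2S^2$, respectively. Hence

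$$
E_{\mathcal T}\ge\ln(\Lambda_0\kappa_L/K). \tag{13}
$$

*Step 2: stability.* The drift preserves the span of $a,c_1,c_2^\dagger,b^\dagger$. Put $\chi=SC(\kappa_2-\gamma)$, $\kappa_Y=\kappa_2+\gamma-f$ and $w=\delta_2+C^2\delta_a$. Modulo $L$ we have $c_2^\dagger=-Ca+SY$ and $b^\dagger=-Sa-CY$, and the drift equations become

$$
\begin{aligned}
\dot a&=(\kappa_L-2f)a+C(g_a+iS\delta_a)Y-iSG_1c_1,\\
\dot Y&=2\chi a-(\kappa_Y-iw)Y-iCG_1c_1,\\
\dot c_1&=iCG_1Y-(\kappa_1+i\delta_1)c_1 .
\end{aligned}
$$

Their characteristic polynomial, evaluated at $z-\eta$, is

$$
(z+u+i\delta_1)\big[z^2-(u+iw)z+q+i\alpha\big]-\rho\,(z+v), \tag{14}
$$

where

$$
\begin{gathered}
u=\kappa_1-\eta,\qquad v=2\kappa_2-K+2\eta,\qquad \rho=C^2G_1^2,\\
q=(\kappa_Y-\eta)(2f-\kappa_L-\eta)-2(f-\gamma)(\kappa_L-f),\\
\alpha=-w(2f-\kappa_L-\eta)-2\chi SC\delta_a .
\end{gathered}
$$

Treat $\delta_1$ and $w$ as free, and fix $\delta_a$ and $G_1$ by

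$$
\alpha=u(\delta_1+w),\qquad \rho=\frac uv\big[q-\delta_1(\delta_1+w)\big].
$$

At $z=i\omega$, expression (14) then equals $-iF(\omega)$, with the real cubic

$$
F(\omega)=\omega^3+(\delta_1-w)\omega^2+(u^2-q-\delta_1w+\rho)\,\omega-u^2(\delta_1+w)-\delta_1q .
$$

This cubic is affine in $w$, and the coefficient of $-w$ is $\omega^2+\delta_1(1+u/v)\omega+u^2$.

At $\eta=0$, assumption (12) gives $v\ne0$ and $u+v\ne0$. For large $\delta_1$ the quadratic therefore has two simple real roots. For large $|w|$, the cubic $F$ has simple real roots near these two, and a third real root of order $w$. Choose the sign of $w$ so that $\rho>0$.

Both properties persist for small $\eta>0$. The drift eigenvalues are then $-\kappa_L$, three numbers with real part $-\eta$, and their conjugates. The system is stable.

*Step 3: the pairs are separable.* Suppose that the smallest eigenvalue of some two-target block of $V$ stays bounded along a sequence $\eta\to0$. Let $y$ be a limit point of the corresponding unit eigenvectors. Since $\mathcal D>0$, Fatou's lemma gives $\int_0^\infty\|e^{tA^T}y\|^2dt<\infty$ for the drift $A$ at $\eta=0$.

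At $\eta=0$ the only decaying observables are the real combinations of $L+L^\dagger$ and $i(L-L^\dagger)$. Each nonzero combination involves all three targets, while $y$ involves only two. This is a contradiction.

So for small $\eta$ every two-target block strictly exceeds the identity. Each pair is then a mixture of coherent states, and $\mathcal R=E_{\mathcal T}^2$.

*Step 4: return to the full Hamiltonian.* Put $\omega'=\omega_m-\delta_a-C^2\delta_2$, and choose

$$
\begin{gathered}
\Delta_1=\delta_1-\omega',\qquad \Delta_{at}=S^2\delta_a-\omega',\qquad \Delta_2=S^2\delta_2+\omega',\\
G_2=|ig_2-SC\delta_2|,\qquad J=SG_1,\qquad J_{ab}\,e^{-i\phi}=S\delta_a+ig_a .
\end{gathered}\tag{15}
$$

After rephasing $a$ and $c_2$, the Hamiltonian (1) equals $\omega'\mathcal Q+H_R+H_{CR}$ up to a constant. Here $\mathcal Q=b^\dagger b+c_2^\dagger c_2-a^\dagger a-c_1^\dagger c_1$ commutes with $H_R$, and $H_{CR}$ contains the counter-rotating terms, which average to zero under $\mathcal Q$.

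By Lemma 1, the full system is stable for large $\omega_m$, and its steady state tends to that of $H_R$. Taking $\eta$ small in (13) and then $\omega_m$ large proves the theorem. ∎

The phase has a definite role in this design. Cavity 1 acts on $L$ through both $a$ and $b^\dagger$, and the choice (15) makes the two paths cancel. The cavity then adds its damping to the decay of $L$ without adding its noise. Equation (15) gives

$$
\sin\phi=-\frac{\kappa_L-f}{S\,J_{ab}}\ne0,
$$

so the phase of this design is never a multiple of $\pi$.

As an example, take the rates (2) in units of $2\pi\times1$ MHz, in the limit $\gamma,\eta\to0$. The choice $\delta_1=1$, $w=16$ gives $\delta_a=14$, $\delta_2=9$ and $F=(\omega-3)(\omega^2-12\omega+19)$. The couplings are $G_1^2=112$, $G_2^2=29.25$, $J^2=56$ and $J_{ab}^2=130$, and the phase is $\phi=-\arctan(4/7)$.

### F. Comparison with existing approaches

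References [1,2,4,6] evaluate or enhance intracavity tripartite entanglement for particular Hamiltonians. Theorem 1 bounds the sustained value for every linear scheme with local thermal baths, and it is sharp at a common target temperature. The maxima at multiples of $\pi$ in Ref. [1] concern a different operating point from (15), so there is no conflict between the two results. References [3,5] use loop phases to entangle pulsed output modes, which our bounds do not cover.

The closest work in method is the theory of stabilizable states [7–9], from which we take the mode-by-mode balance. Reference [8] obtained the limit $\ln2$ for two locally damped modes under additional assumptions. Reference [9] bounded the weight of GHZ and W components in damped qubit systems. Massel [10] derived commutator sum rules and applied them to squeezing and to two-mode entanglement. The new ingredients here are the single-party condition (7) and the weight (8). Together they treat all parties at once, with unequal rates, arbitrary auxiliary modes and time dependence.

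Lossy auxiliary modes are known to enhance two-mode entanglement [20] and to prepare cluster states [21]. Equation (6) quantifies this resource for multipartite entanglement. At a common target temperature only the total auxiliary damping matters, so one auxiliary mode does as well as many with the same total rate.

### G. Experimental realization

Theorems 2 and 3 require $\omega_m$ to be much larger than the couplings and damping rates. We do not claim that their limits are reached at the 24 MHz of Ref. [1]. The upper bounds hold at every frequency. Holding $n_{\rm th}$ fixed is conservative, since a larger $\omega_m$ lowers it at fixed temperature.

The antisqueezed variances diverge as the limits are approached, so linearization and the low-excitation description of the atoms eventually fail. Moderate fluctuations already come close, however. For the benchmark, $\zeta=10$ gives $\nu=4.43$ and $\Lambda_\zeta=3.01$ in (10). This state has $\mathcal R>1.21$ with about 14 fluctuation quanta per target.

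## IV. Conclusion

For targets at a common bath occupation, the largest sustainable multipartite entanglement of a locally damped linear network is $\ln^+[2K/((2n+1)K_{\mathcal T})]$. Stationary genuine multipartite entanglement is possible exactly when this quantity is positive. For the rates and occupation of Emale *et al.*, our general bounds fix the optimal residual contangle between 1.448 and 1.449. Modulated couplings reach this range in the resolved-sideband limit, and constant couplings with a tuned phase reach 0.838.

Two questions remain open. For unequal target occupations we have not located the optimum within the interval (6). For the Hamiltonian (1) with constant parameters, we know only that the benchmark optimum lies between 0.838 and 1.449.
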